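\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bw}{\mathcal{BW}}
\newcommand{\Hd}{H_{\mathcal D}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Real Grassmann Polylogarithms and the Euler Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Hain and Yang
\cite{HY} that real Grassmann polylogarithms exist generically in every
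weight and represent the Beilinson Chern classes. The proof gives more
than the original one. There is no need to pass to a Zariski open
subset, and every choice of polylogarithm represents the Chern class.

To state the results we need some notation. Let $G^m_n$ be the variety
of $n$-planes $\xi\subset\PP^{m+n}$ on which any $n+1$ of the
coordinates $z_0,\dots,z_{m+n}$ are linearly independent. Intersection
with $z_j=0$ is a map $A_j:G^m_n\to G^m_{n-1}$. With these face maps,
the $G^m_n$, $0\le n\le m$, form a truncated simplicial variety
$G^m_\bullet$, in which $G^m_n$ has simplicial degree $m+n$
\cite{BMS,HM}. The functions $x_j=z_j/z_0$ identify $G^m_0$ with
$(\C^\ast)^m$, and we set
$$
\vol_m=d\log x_1\wedge\dots\wedge d\log x_m .
$$

A \emph{real Grassmann $m$-logarithm} is given by an extension of
$\vol_m$ to an alternating real Deligne cocycle on $G^m_\bullet$ whose
components are \emph{Bloch-Wigner forms} of weight at most $2m$. Such
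forms are built from logarithmic forms and from single valued
polynomials in iterated integrals and their conjugates. The last
component of the cocycle is a function $D_m$ on $G^m_{m-1}$ with
$\sum_{j=0}^{2m}(-1)^jA_j^\ast D_m=0$. A \emph{generic} $m$-logarithm
need only be defined on a suitable Zariski open subset of
$G^m_\bullet$. The definitions, which are those of \cite{HY}, are
recalled in Sections \ref{forms} and \ref{polylogs}.

\medskip
\noindent\textbf{Theorem A.} \emph{For every $m\ge1$ there is a
canonical real Grassmann $m$-logarithm, defined on all of
$G^m_\bullet$. It is given by formula \eqref{omega} below.}
\medskip

Let $X$ be an irreducible complex variety with generic point $\eta_X$
and function field $F$. Write $r_mK_p(\eta_X)$ for the subspace of
$K_p(\eta_X)_\Q\subset H_p(GL(F),\Q)$ consisting of the classes that
lift to $H_p(GL_m(F),\Q)$.

\medskip
\noindent\textbf{Theorem B.} \emph{For every generic real Grassmann
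$m$-logarithm, and for all $X$ and $p$, the associated map
$$
r_mK_p(\eta_X)\to\Hd^{2m-p}(\eta_X,\R(m))
$$
agrees with the Beilinson Chern class $c_m^B$. In particular, for any
non-zero $e\in\C^m$, the generically defined group cocycle
$D_m(g_0e,\dots,g_{2m-1}e)$ computes $c_m^B$ on $r_mK_{2m-1}(\C)$.}
\medskip

These statements contain Theorems A--D of \cite{HY}. There, existence
on all of $G^m_\bullet$ is proved for $m\le4$, and the comparison with
$c^B_m$ is made for one particular generic $m$-logarithm.

Hain and Yang first descend the universal Chern class to
$G^m_\bullet$, and normalize it using Suslin's theorems on homology
stability and Milnor $K$-theory. They then restrict it to the rational
$K(\pi,1)$ open subsets constructed in \cite{H}, where they compare
Bloch-Wigner and Deligne cohomology by means of Malcev completions.
None of these steps is needed here. They are replaced by three
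elementary arguments.
\begin{enumerate}
\item[(i)] Regularized integrals of logarithmic forms over the planes
$\xi$ satisfy a triangular system of differential equations. They are
therefore Bloch-Wigner forms.
\item[(ii)] By Mayer-Vietoris, the generic part of $BGL_m$ has the same
cohomology as $BGL_m$. A Deligne class of degree $2m$ on it is therefore
determined by its topological class.
\item[(iii)] The topological class of $\vol_m$ is $(2\pi i)^m$ times
the Euler class. This comes down to counting one zero of a section.
\end{enumerate}

The cocycle \eqref{omega} and the equations it satisfies are due to
Goncharov \cite{G1}; we include a proof of the equations. What has to be
added to obtain Theorem A is that its components are Bloch-Wigner
forms. Goncharov and Zhao \cite{GZ} computed them for $m\le3$; see the
introduction of \cite{R} for the state of the question in higher weight.
Using the symmetric space of $SL_m(\C)$, Goncharov \cite{G2} showed
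that his function $D_m$ represents a non-zero rational multiple of the
Borel class. Further descriptions of the regulator on $K_{2m-1}(\C)$ are
given by Dan \cite{Da}, Rojas \cite{R}, and Kupers, Rudenko and Sierra
\cite{KRS}. We use none of these comparisons.

The three arguments also have antecedents. In (i) we adapt the familiar
method of expanding the differential equations of Aomoto's
hypergeometric integrals \cite{AK} in the exponents; compare \cite{He}
and, for single valued integrals, \cite{BD,VZ}. A case of the relation
\eqref{relation} appears in \cite[\S3.2]{GZ}. Argument (ii) is a
topological version of the general position argument of \cite{S}. It is
akin to descent for hypercoverings and to the theorem on topological
flag complexes in \cite[\S6]{GRW}. The idea in (iii), that linear
relations among generic sections represent $c_m$, underlies
\cite{BMS}. The passage to $K$-theory in Section \ref{ktheory} is the
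standard one, as in \cite{HY}.

\medskip
\noindent\emph{Conventions.} Simplicial objects have face maps only,
$|\ \ |$ denotes their geometric realization, and
$A^\ast=\sum(-1)^jA_j^\ast$. We put $\R(k)=(2\pi i)^k\R$ and write
$\pr_k:\C\to\R(k)$ for the projection with kernel $\R(k+1)$.

The signs in total complexes are left unspecified in \cite{HY}. We
orient $\Delta^p$ by listing its vertices in decreasing order, that is,
by $(-1)^{p(p+1)/2}dt_1\wedge\dots\wedge dt_p$, and we write it as the
first factor in products. The total differential in simplicial degree
$p$ is then $(-1)^p(d-A^\ast)$. (With the increasing order one should
normalize $\vol_m$ by the factor $(-1)^{m(m+1)/2}$.)

The symbol $\Hd$ may be read either as Deligne-Beilinson cohomology
\cite{B1,EV} or, as in \cite{HY}, as absolute Hodge cohomology
\cite{B2}. The proof applies to both.

\section{Bloch-Wigner Forms}\label{forms}

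In this section we recall the definition of Bloch-Wigner forms and give
a criterion for recognizing them. Let $Y$ be a smooth connected rational
variety, and let $\Omega^\bullet=\Omega^\bullet(Y)$ be its algebra of
holomorphic forms with logarithmic poles at infinity.

A homotopy invariant iterated integral of elements of $\Omega^1$, taken
from a base point $y_0$, is a function on the universal cover
$\widetilde Y$. A \emph{Bloch-Wigner function} is a real polynomial in
the real and imaginary parts of such integrals which descends to $Y$.
These functions, together with the real and imaginary parts of elements
of $\Omega^\bullet$, generate the algebra $\Omega_\bw^\bullet(Y)$ of
\emph{Bloch-Wigner forms}. Its weight filtration $W_\bullet$ is
multiplicative. Elements of $\Omega^1$ have weight $2$, and iterated
integrals of length at most $k$ have weight at most $2k$.

Define increasing sequences of spaces of functions on $\widetilde Y$ by
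$\cO_k=\cP_k=0$ for $k<0$ and, for $k\ge0$,
$$
\cO_k=\{f\text{ holomorphic}: df\in\cO_{k-1}\cdot\Omega^1\},\qquad
\cP_k=\sum_{a+b=k}\cO_a\cdot\overline{\cO_b}.
$$
Products of spaces denote linear spans. We have $\cO_0=\C$. Integrating
$df$ from $y_0$ shows, by induction, that each $f\in\cO_k$ is a homotopy
invariant iterated integral of length at most $k$.\footnote{Invariance
for paths from $y_0$ implies invariance for paths from any point $y$.
Apply the formula for an iterated integral along a product of paths.
Since $\Omega^1$ injects into $H^1(Y,\C)$, the integrals of distinct
words in a basis of $\Omega^1$ are linearly independent functions of
the first path, which runs from $y_0$ to $y$.} Consequently:
\begin{itemize}
\item[$(\ast)$] If $f\in\cP_k$ is single valued and
$\alpha_1,\dots,\alpha_q\in\Omega^1+\overline{\Omega^1}$, then the real
and imaginary parts of $f\alpha_1\wedge\dots\wedge\alpha_q$ lie in
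$W_{2k+2q}\Omega^q_\bw(Y)$.
\end{itemize}

\begin{lemma}\label{primitive}
Let $k\ge0$. If $f$ is a smooth function on $\widetilde Y$ and
$df\in\cP_{k-1}\cdot(\Omega^1+\overline{\Omega^1})$, then $f\in\cP_k$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, choose a basis $h_0=1,h_1,\dots$
of $\cO_{k-1}$ adapted to the filtration, with $h_\mu$ first appearing
in $\cO_{l(\mu)}$. The $\bar h_\mu$ are linearly independent over the
ring of holomorphic functions. Indeed, a function
$\sum f_\mu(y)\overline{h_\mu(y')}$ with holomorphic $f_\mu$ that
vanishes for $y=y'$ vanishes identically, as its Taylor series shows.

Write $\partial f=\sum\bar h_\mu\gamma_\mu$ with
$\gamma_\mu\in\cO_{k-1-l(\mu)}\cdot\Omega^1$. Since $\partial^2f=0$,
independence shows that each $\gamma_\mu$ is closed. So
$\gamma_\mu=df_\mu$ with $f_\mu\in\cO_{k-l(\mu)}$. The conjugate $g$ of
$f-\sum f_\mu\bar h_\mu$ is holomorphic, and
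$dg\in\cP_{k-1}\cdot\Omega^1$. Expand $dg$ in the $\bar h_\mu$. By
independence only $\bar h_0$ occurs, so $dg\in\cO_{k-1}\cdot\Omega^1$
and $g\in\cO_k$. Thus $f=\bar g+\sum f_\mu\bar h_\mu$ lies in $\cP_k$.
\end{proof}

\section{Real Grassmann Polylogarithms}\label{polylogs}

In this section we write down the cocycle. The Bloch-Wigner cohomology
$H^\bullet_\bw(Y,\R(m))$ is computed by the complex whose elements of
degree $k$ are the pairs
$$
(\nu,\omega)\in F^mW_{2m}\Omega^k(Y)\oplus
W_{2m}\Omega^{k-1}_\bw(Y)\otimes\R(m-1),
$$
with differential $(\nu,\omega)\mapsto(d\nu,\pr_{m-1}\nu-d\omega)$. Here
$F^m$ selects the forms of degree at least $m$. For a simplicial variety
one takes the total complex. Allowing $\nu$ to be any smooth logarithmic
form in $F^m$, and $\omega$ any smooth $\R(m-1)$-valued form, gives the
usual complex for Deligne-Beilinson cohomology. So a Bloch-Wigner
cocycle has a Deligne class, whose image in complex cohomology is the
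class of $\nu$.

Call a family of Zariski open subsets $U_n\subset G^m_n$, $0\le n\le m$,
\emph{admissible} if $U_0=G^m_0$, each $U_n$ is stable under
permutations of the coordinates, and each $A_j$ maps $U_n$ onto
$U_{n-1}$. The family $G^m_\bullet$ itself is admissible. A form is
\emph{alternating} if these permutations act on it by their signs.

\begin{definition}
A \emph{generic real Grassmann $m$-logarithm} is a class in
$H^{2m}_\bw(U_\bullet,\R(m))$, with $U_\bullet$ admissible, represented
by an alternating cocycle whose holomorphic component on $U_0$ is
$\vol_m$. The word generic is dropped when $U_\bullet=G^m_\bullet$.
\end{definition}

For reasons of degree there is no other holomorphic component. Such a
cocycle therefore amounts to alternating forms
$\omega_n\in W_{2m}\Omega_\bw^{m-n-1}(U_n)\otimes\R(m-1)$, with
$\omega_m=0$, such that
\begin{equation}\label{cocycle}
A^\ast\vol_m=0,\qquad d\omega_0=\pr_{m-1}\vol_m,\qquad
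d\omega_n=A^\ast\omega_{n-1}\quad(1\le n\le m).
\end{equation}
The function $D_m$ is $\omega_{m-1}$.

The maps $z_j\mapsto z_j|z_j|^{\tau-1}$, $0\le\tau\le1$, retract the
torus $(\C^\ast)^N\subset\PP^N$ onto $(S^1)^N$. Under this homotopy
$d\log x_j$ pulls back to $\log|x_j|\,d\tau+\theta_j$, where
$\theta_j=\tau\,d\log|x_j|+i\,d\arg x_j$. Applying the homotopy operator
to $\vol_N$, and then $\pr_{N-1}$, gives the $(N-1)$-form
$$
\beta_N=\pr_{N-1}\int_0^1\Big(\sum_{j=1}^N(-1)^{j-1}\log|x_j|\;
\theta_1\wedge\dots\wedge\widehat{\theta_j}\wedge\dots\wedge\theta_N
\Big)\,d\tau .
$$
The form $\vol_N$ is alternating in $z_0,\dots,z_N$ and the homotopy
commutes with permutations, so $\beta_N$ is alternating. Since $\vol_N$
is $\R(N)$-valued on $(S^1)^N$, the homotopy formula gives
$d\beta_N=\pr_{N-1}\vol_N$.

Put $N=m+n$. Let $I=\{(\xi,z):z\in\xi\}$ be the tautological
$\PP^n$-bundle over $G^m_n$, and write $\int_\xi$ for integration along
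its fibers. Define
\begin{equation}\label{omega}
\omega_n=(2\pi i)^{-n}\int_\xi\beta_{m+n},\qquad 0\le n\le m.
\end{equation}

To see that this converges, fix a point of $I$. After permuting the
coordinates, assume that $z_0\ne0$ there. At most $n$ of the $x_j$
vanish at the point, and any $n$ of the $x_j$ are affine coordinates on
$\xi$. So near the point we can choose fiber coordinates $w_1,\dots,w_n$
among the $x_j$ in such a way that the other $x_j$ are units. We call
this an \emph{adapted chart}. Each term of $\beta_N$ involves each $x_j$
only once. In an adapted chart it is therefore a smooth form times a
product of factors in the separate variables $w_k$, each of which is
$\log|w_k|$, $d\log|w_k|$ or $d\arg w_k$. In particular, the
coefficients of $\beta_N$ are $O(|w_1\cdots w_n|^{-1})$, and
\eqref{omega} converges absolutely. The form $\omega_n$ is alternating
and $\R(m-1)$-valued, and $\omega_m=0$ for reasons of degree.

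\begin{theorem}\label{isbw}
The form $\omega_n$ lies in
$W_{2m}\Omega^{m-n-1}_\bw(G^m_n)\otimes\R(m-1)$. In particular, it is
smooth.
\end{theorem}

This is proved in Section \ref{integrals}. Together with the next
result, it gives Theorem A.

\begin{proposition}[Goncharov]
The forms \eqref{omega} satisfy \eqref{cocycle}.
\end{proposition}

\begin{proof}
As $\omega_0=\beta_m$, the second equation holds. Let $n\ge1$, and
differentiate $\beta_N$ as a current on $I$. The Leibniz rule applies,
because the singular factors involve separate variables. The only factor
whose derivative as a current differs from its pointwise derivative is
$d\arg w$, for which $d(d\arg w)=2\pi\delta_{w=0}$.

The terms of $\beta_N$ that contain $d\arg x_N$ add up to
$\beta_{N-1}\wedge i\,d\arg x_N$. They contribute
$(-1)^N2\pi i\,\beta_{N-1}$ along $z_N=0$. Moving $z_j$ to the last
place has sign $(-1)^{N-j}$. So if $\iota_j$ denotes the inclusion of
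the divisor $z_j=0$ in $I$, and brackets denote currents, then
$$
d[\beta_N]=[\pr_{N-1}\vol_N]+
2\pi i\sum_{j=0}^N(-1)^j\iota_{j\ast}[\beta_{N-1}].
$$
In the same way,
$$
d[\vol_N]=-2\pi i\sum_{j=0}^N(-1)^j\iota_{j\ast}[\vol_{N-1}].
$$

Push these identities forward along the proper map $I\to G^m_n$. This
commutes with $d$. It kills $\vol_N$ and its conjugate, by type. The
divisor $z_j=0$ is the pullback along $A_j$ of the tautological bundle
over $G^m_{n-1}$. So the first identity becomes
$d\omega_n=A^\ast\omega_{n-1}$, and the second, for $n=1$, becomes
$A^\ast\vol_m=0$.
\end{proof}

\section{The Generic Part of the Classifying Space}\label{generic}

In this section we show that general position conditions do not change
the cohomology of the classifying space of $\Gamma=GL_m(\C)$. Let
$E_p\Gamma=\Gamma^{p+1}$, with face maps $A_j$ that omit one entry. Let
$B_\bullet\Gamma$ be its quotient by the diagonal left action of
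$\Gamma$.

Call a family of Zariski open subsets $E_p\subset\Gamma^{p+1}$,
$p\ge-1$, \emph{full} if $E_{-1}$ is a point and every face map takes
$E_{p+1}$ onto $E_p$.

\begin{proposition}\label{acyclic}
If $E_\bullet$ is full, then $|E_\bullet|$ has the homology of a point.
\end{proposition}

\begin{proof}
The elements that can be inserted at a given place in a given simplex
of $E_\bullet$ form a non-empty Zariski open subset of the irreducible
variety $\Gamma$. Hence a finite intersection of full families is full.
For $h\in E_0$, put
$$
E^h_p=\{g\in\Gamma^{p+1}:(h,g)\in E_{p+1}\}\subset E_p .
$$
This family is full because $A_1,A_2,\dots$ are onto. The open sets
$E_p^h$ cover $E_p$ because $A_0$ is onto.

The reduced homology $\widetilde H_\bullet(E)$ of $|E_\bullet|$ is
computed by the total complex of the singular chains of the $E_p$,
$p\ge-1$. We prove that $\widetilde H_k=0$ for all full families at
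once, by induction on $k$. This is trivial for $k<-1$. The
Mayer-Vietoris resolutions of the covers $\{E_p^h\}_h$ are compatible
with the face maps, so they give a spectral sequence
$$
\bigoplus_{h_0,\dots,h_a}
\widetilde H_b(E^{h_0}\cap\dots\cap E^{h_a})
\ \Longrightarrow\ \widetilde H_{a+b}(E).
$$
By induction the terms with $b<k$ vanish. Therefore
$\bigoplus_h\widetilde H_k(E^h)\to\widetilde H_k(E)$ is onto. But the
map $c(g)=(h,g)$ satisfies $A_0c=\mathrm{id}$ and $A_{j+1}c=cA_j$, so it
gives a null homotopy of the inclusion $E^h\to E$. Hence
$\widetilde H_k(E)=0$.
\end{proof}

Vectors in $\C^m$ are \emph{in general position} if any $m$ or fewer of
them are independent. Sending $(v_0,\dots,v_{m+n})$ to the plane
$\{z:\sum z_jv_j=0\}$ identifies the $\Gamma$-orbits of such tuples with
the points of $G^m_n$. The map $A_j$ then omits $v_j$.

Fix an admissible $U_\bullet$ and a non-zero vector $e\in\C^m$. From
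now on, $E_p$ is the set of $(g_0,\dots,g_p)$ such that the vectors
$g_je$ are in general position and, for $0\le n\le m$, each subsequence
of $m+n+1$ of them represents a point of $U_n$.

This family is open, $\Gamma$-stable and closed under faces. It is also
full. Indeed, a vector to be inserted at a given place must satisfy
finitely many Zariski open conditions, and each of these can be met
because $U_0=G^m_0$ and the maps $U_n\to U_{n-1}$ are onto. Put
$B_p=E_p/\Gamma$, an open subset of $B_p\Gamma\cong\Gamma^p$. The
vectors $g_je$ define maps
$$
\kappa:B_{m+n}\to U_n,\qquad 0\le n\le m,
$$
which commute with the face maps.

\begin{corollary}\label{same}
Restriction $H^\bullet(B_\bullet\Gamma)\to H^\bullet(B_\bullet)$ is an
isomorphism.
\end{corollary}

\begin{proof}
The space $|E_\bullet|$ is the pullback to $|B_\bullet|$ of the
universal principal bundle $|E_\bullet\Gamma|\to|B_\bullet\Gamma|$
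\cite[Ch.~5]{Du}. It is therefore the homotopy fiber of
$|B_\bullet|\to|B_\bullet\Gamma|$. Apply (\ref{acyclic}) and the Serre
spectral sequence.
\end{proof}

\section{The Universal Chern Class}\label{universal}

In this section we identify the pullback of an $m$-logarithm to
$B_\bullet$. We use the following standard facts.
\begin{enumerate}
\item[(a)] The cohomology of a simplicial variety, or of a pair of them,
has a natural mixed Hodge structure, compatible with the spectral
sequence of the filtration by skeleta. The group $H^q$ of a variety has
weights at most $2q$ \cite[\S8]{De}.
\item[(b)] The odd cohomology of $B_\bullet GL_M(\C)$ vanishes, and its
$H^{2k}$ is of type $(k,k)$ \cite[\S9.1]{De}.
\item[(c)] For a smooth simplicial variety, the kernel of
$\Hd^{2m}(\,\cdot\,,\R(m))\to H^{2m}(\,\cdot\,,\R(m))$ is a subquotient
of $H^{2m-1}(\,\cdot\,,\C)$. The map is onto if $H^{2m}$ is of type
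$(m,m)$ \cite{B1,B2}.
\end{enumerate}
The universal Chern class $c_m\in\Hd^{2m}(B_\bullet GL_M(\C),\R(m))$ is
the unique lift of $(2\pi i)^m$ times the $m$th topological Chern class.

By (\ref{same}) and these facts, $H^{2m}(B_\bullet)$ is of type $(m,m)$
and
\begin{equation}\label{rigid}
\Hd^{2m}(B_\bullet,\R(m))\ \cong\ H^{2m}(B_\bullet,\R(m))\ \subset\
H^{2m}(B_\bullet,\C).
\end{equation}
In particular, the two meanings of $\Hd$ agree for this group.

Let $L$ be a generic real Grassmann $m$-logarithm on $U_\bullet$. Pull
back a cocycle for $L$ along $\kappa$, and extend it by zero to the
remaining simplicial degrees. By \eqref{cocycle}, the result is a
cocycle on $B_\bullet$. Denote its Deligne class by $\kappa^\ast L$.
Under \eqref{rigid}, it becomes the class of the single form
$\kappa^\ast\vol_m$ on $B_m$.

\begin{theorem}\label{chern}
The class $\kappa^\ast L$ is the restriction of $c_m$ to $B_\bullet$.
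\end{theorem}

\begin{proof}
Let $V=(|E_\bullet|\times\C^m)/\Gamma$ be the universal vector bundle on
$|B_\bullet|$. Its top Chern class is its Euler class $\mathrm{eu}(V)$.
By \eqref{rigid}, we have to show that
\begin{equation}\label{euler}
[\kappa^\ast\vol_m]=(2\pi i)^m\,\mathrm{eu}(V)
\quad\text{in }H^{2m}(B_\bullet,\C).
\end{equation}

It suffices to check this on the $m$-skeleton $B_{\le m}$. Indeed,
$H^{2m}(B_\bullet,B_{\le m})$ has a filtration whose graded pieces are
subquotients of the groups $H^{2m-p}(B_p)$ with $p>m$. Its weights are
therefore less than $2m$, and it maps to zero in $H^{2m}(B_\bullet)$.

The formula $\sigma=\sum_jt_j\,g_je$ on $\Delta^p\times E_p$ is
equivariant and compatible with faces, so it defines a section $\sigma$
of $V$. By general position, $\sigma$ has no zeros on $|B_{<m}|$. Hence
the Euler class of $V$ on $|B_{\le m}|$ is the image of the relative
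Euler class
$$
\mathrm{eu}(V,\sigma)\in H^{2m}(|B_{\le m}|,|B_{<m}|)
=H^{2m}\big((\Delta^m,\partial\Delta^m)\times B_m\big)=H^m(B_m).
$$
Trivialize $V$ over $\Delta^m\times B_m$ by the frame $g_1e,\dots,g_me$.
The coordinates $x_j$ of $\kappa(g)$ satisfy $g_0e=-\sum x_j\,g_je$, so
$$
\sigma=(t_1-t_0x_1,\ \dots,\ t_m-t_0x_m).
$$
Thus $\mathrm{eu}(V,\sigma)$ is the pullback along $\kappa$ of a class
in the one dimensional space $H^m((\C^\ast)^m)$. The value of that class
on the torus $x_j=\exp(i\varphi_j)$ is the signed number of zeros of
$\sigma$ on $\Delta^m\times(S^1)^m$.

There is exactly one zero, at $x_j=1$ and $t_j=1/(m+1)$. At that point
$d\operatorname{Re}\sigma_j=dt_j+(dt_1+\dots+dt_m)$ and
$d\operatorname{Im}\sigma_j=-t_0\,d\varphi_j$. Therefore
$$
\bigwedge_{j=1}^m
\big(d\operatorname{Re}\sigma_j\wedge d\operatorname{Im}\sigma_j\big)
=(m+1)\,t_0^m\,(-1)^{m(m+1)/2}\,
dt_1\cdots dt_m\,d\varphi_1\cdots d\varphi_m ,
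$$
and the zero counts $+1$. Since the integral of $\vol_m$ over the torus
is $(2\pi i)^m$, this proves \eqref{euler}.
\end{proof}

\section{Chern Classes in Algebraic $K$-theory}\label{ktheory}

We now recall the two maps compared in Theorem B, and prove that they
agree. Let $S_\bullet$ be a smooth simplicial variety and
$\lambda\in\Hd^{2m}(S_\bullet,\R(m))$. A $p$-cycle $\sum a_kf_k$ of the
simplicial set $S_\bullet(F)$ consists of morphisms $f_k:Y\to S_p$,
defined on some smooth open subset $Y$ of $X$. If $\lambda_p$ is the
component on $S_p$ of a cocycle for $\lambda$, then
$\sum a_kf_k^\ast\lambda_p$ is a Deligne cocycle on $Y$. In the limit
over $Y$, this slant product gives a map
$$
\lambda_\ast:H_p(S_\bullet(F),\Q)\to\Hd^{2m-p}(\eta_X,\R(m)).
$$
It depends only on $\lambda$ and is natural in $S_\bullet$.

For $S_\bullet=B_\bullet GL_M$ and $\lambda=c_m$, these maps are
compatible as $M$ grows. Their restriction to
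$K_p(\eta_X)_\Q\subset H_p(GL(F),\Q)$ is, by definition, $c_m^B$. The
map associated to $L$ is obtained by lifting an element of
$r_mK_p(\eta_X)$ to $H_p(GL_m(F),\Q)$ and applying
$(\kappa^\ast L)_\ast$. This makes sense by the following lemma.

\begin{lemma}
The inclusion $B_\bullet\subset B_\bullet\Gamma$ induces an isomorphism
$H_\bullet(B_\bullet(F))\cong H_\bullet(GL_m(F))$.
\end{lemma}

\begin{proof}
The group $GL_m(F)$ acts freely on $E_p(F)$, $p\ge0$, with quotient
$B_p(F)$. So it suffices to show that the augmented chain complex of
$E_\bullet(F)$ is exact. The morphism $A_0:E_{p+1}\to E_p$ is
surjective, so its fiber over an $F$-point is a non-empty open subset of
$GL_m$ over $F$. As $F$ is infinite, finitely many such subsets have a
common $F$-point $h$. Every cycle therefore bounds its cone with a
suitable vertex $h$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By (\ref{chern}) and naturality, $(\kappa^\ast L)_\ast=(c_m)_\ast$ on
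all of $H_p(GL_m(F),\Q)$. This gives the first assertion. The second is
the case where $X$ is a point and $p=2m-1$, since the component of
$\kappa^\ast L$ on $B_{2m-1}$ is $D_m(g_0e,\dots,g_{2m-1}e)$.
\end{proof}

\section{Integrals of Logarithmic Forms}\label{integrals}

It remains to prove Theorem \ref{isbw}. The plan is to place $\omega_n$
in a family of integrals that is closed under differentiation, and then
to apply (\ref{primitive}). Some members of the family diverge, so we
first regularize them.

We keep the notation $N=m+n$ and $I\to G^m_n$. Let $\phi$ be a smooth
form on the part of $I$ where $z_0\cdots z_N\ne0$. Call $\phi$
\emph{logarithmic of order $\ell$} if, in adapted charts, it is a sum of
products of a smooth form, any number of the forms $dw_k/w_k$ and
$d\bar w_k/\bar w_k$, and at most $\ell$ factors $\log|w_k|$. Put
$u=\log|x_1\cdots x_N|$. The forms $J_k(\phi)$ in the next lemma are the
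Laurent coefficients of $\int_\xi\exp(\epsilon u)\,\phi$, suitably
interpreted.

\begin{lemma}\label{regularize}
There are linear maps $J_k$, $k\in\Z$, from logarithmic forms to smooth
forms on $G^m_n$, which lower degrees by $2n$ and have these properties.
\begin{enumerate}
\item[(a)] If $\phi$ has order $\ell$, then $J_k(\phi)=0$ for
$k<-n-\ell$.
\item[(b)] $J_k(\alpha\wedge\phi)=\alpha\wedge J_k(\phi)$ for smooth
forms $\alpha$ on $G^m_n$. Also $J_k(\phi)=0$ if $\phi$ has type $(a,b)$
with $a<n$ or $b<n$.
\item[(c)] $dJ_k(\phi)=J_k(d\phi)+J_{k-1}(du\wedge\phi)$.
\item[(d)] If the coefficients of $\phi$ in adapted charts are
$O(|w_1\cdots w_n|^{-1})$, then $J_0(\phi)=\int_\xi\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_j=|z_j|/\|z\|$, where $\|z\|$ is the Euclidean norm. For
$s\in\C^{N+1}$ with all $\operatorname{Re}s_j>0$, put
$$
J(s,\phi)=\int_\xi\rho_0^{s_0}\cdots\rho_N^{s_N}\,\phi .
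$$
Take a partition of unity subordinate to adapted charts, set
$y_k=|w_k|$, and integrate out the angles. Locally on $G^m_n$, each
coefficient of $J(s,\phi)$ becomes a finite sum of integrals
$$
\int_{[0,\infty)^n}\psi(\xi,y,s)\prod_{k=1}^n
y_k^{s_{j(k)}-1}(\log y_k)^{l_k}\,dy,\qquad \sum l_k\le\ell .
$$
Here $z_{j(k)}$ is the numerator of $w_k$. The function $\psi$ is smooth
up to the boundary, has bounded support in $y$, and is entire in $s$.
Integrate by parts once in each $y_k$, using
$$
y^{s-1}(\log y)^l=\partial_y\,\partial_s^{\,l}(y^s/s).
$$
The resulting integrals converge for $\operatorname{Re}s_j>-1$. So
$J(s,\phi)$ extends meromorphically to that region. Locally on $G^m_n$
it is a sum of terms that are smooth in $\xi$ and holomorphic in $s$,
each divided by a monomial in the $s_j$ of degree at most $n+\ell$.

The line $s=\epsilon(-N,1,\dots,1)$ lies in no coordinate hyperplane.
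We may therefore restrict $J(s,\phi)$ to it, and define $J_k(\phi)$ to
be the coefficient of $\epsilon^k$. The bound on the poles gives (a).
The assertions in (b) hold for $J(s,\phi)$ when
$\operatorname{Re}s_j>0$, and persist under continuation. When all
$\operatorname{Re}s_j$ are large, the integrand is $C^1$ on $I$, so
$$
dJ(s,\phi)=J(s,d\phi)+\sum_js_j\,J(s,d\log\rho_j\wedge\phi).
$$
This also persists, and it gives (c) because
$u=\log(\rho_0^{-N}\rho_1\cdots\rho_N)$. In case (d), the original
integral already converges and is holomorphic for
$\operatorname{Re}s_j>-1$, so we may set $s=0$.
\end{proof}

A \emph{monomial of order $\ell$} is a product of $\ell$ functions
$\log|x_j|$ and any number of the forms $d\log x_j$ and $d\log\bar x_j$.
In what follows, $\Omega^1$ and $\cP_k$ refer to $Y=G^m_n$.

\begin{proposition}\label{monomial}
If $\phi$ is a monomial of order $\ell$ and degree $2n+q$, then
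$J_k(\phi)$ is a sum of forms $f\alpha_1\wedge\dots\wedge\alpha_q$,
where $f\in\cP_{n+\ell+k}$ is single valued and
$\alpha_1,\dots,\alpha_q\in\Omega^1+\overline{\Omega^1}$.
\end{proposition}

\begin{proof}
Let $j_0,\dots,j_n$ be distinct non-zero indices. On $\xi$ we can write
$z_0=\sum_a c_az_{j_a}$ uniquely. The $c_a$ are regular functions of
$\xi$. They never vanish, since any $n+1$ coordinates are independent on
$\xi$. So $d\log c_a\in\Omega^1$. The equation $\sum c_ax_{j_a}=1$ on
$I$ shows that the differentials of the $c_ax_{j_a}$ are dependent,
whence
\begin{equation}\label{relation}
\bigwedge_{a=0}^n\,(d\log x_{j_a}+d\log c_a)=0 .
\end{equation}
This expresses any product of $n+1$ forms $d\log x_j$ through products
in which at least one factor has been replaced by an element of
$\Omega^1$. Apply \eqref{relation} and its conjugate to $\phi$ until
each term has at most $n$ factors $d\log x_j$ and at most $n$ factors
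$d\log\bar x_j$. By (\ref{regularize})(b), only the terms with exactly
$n$ of each contribute to $J_k$. Thus
\begin{equation}\label{reduce}
J_k(\phi)=\sum J_k(\phi')\,\alpha_1\wedge\dots\wedge\alpha_q ,
\end{equation}
where each $\phi'$ is a monomial of order $\ell$ and degree $2n$, and
the $\alpha$'s lie in $\Omega^1+\overline{\Omega^1}$.

It remains to treat $q=0$, where $J_k(\phi)$ is a smooth function on
$G^m_n$. We use induction on $h=n+\ell+k$. If $h<0$, the function is
zero by (\ref{regularize})(a). If $h\ge0$, consider
$$
dJ_k(\phi)=J_k(d\phi)+J_{k-1}(du\wedge\phi).
$$
Here $d\phi$ is a combination of monomials of order $\ell-1$ (and is
zero if $\ell=0$), while $du\wedge\phi$ is a combination of monomials of
order $\ell$. In both terms $h$ has dropped by one. By \eqref{reduce}
and the inductive hypothesis,
$dJ_k(\phi)\in\cP_{h-1}\cdot(\Omega^1+\overline{\Omega^1})$. Lemma
\ref{primitive} now gives $J_k(\phi)\in\cP_h$.
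\end{proof}

\begin{proof}[Proof of Theorem \ref{isbw}]
We may assume that $n<m$. The form $\beta_{m+n}$ is a linear combination
of monomials of order $1$ and degree $2n+q$, where $q=m-n-1$. By
(\ref{regularize})(d), $\omega_n=(2\pi i)^{-n}J_0(\beta_{m+n})$. By
(\ref{monomial}) and $(\ast)$, its real and imaginary parts are
Bloch-Wigner forms of weight at most $2(n+1)+2q=2m$.
\end{proof}

\end{document}
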